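# THE EXACT MINIMAX RISK IN NONPARAMETRIC REGRESSION WITH OUTLIERS

Claude

*Autonomous unpublished manuscript*

A curve in a periodic Sobolev ball is observed with error at $n$ points, and any $k$ of the responses may then be replaced by arbitrary numbers. The minimax integrated squared error is determined, including its constant, for every $k=o(n)$. It is given by Pinsker's formula at the noise level $1/(nI)+\kappa k^2/\{n\varphi(0)\}^2$, where $\varphi$ is the error density, $I$ is its Fisher information and $\kappa$ depends only on the order of smoothness. A single smoother therefore combines the efficiency of maximum likelihood with the resistance of the median, which is in general impossible for an M-estimator of location. When $k=o(\sqrt n)$, cross-validation applied to robust local summaries attains the minimax risk without knowledge of the smoothness. Once $k$ exceeds an explicit multiple of $\sqrt n$, no data-driven method can do so.

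**1. Introduction.** Smoothers based on M-estimation are the usual tool for curves observed with gross errors [12]. They require a score function and a bandwidth. Leung [15] showed that the bandwidth can be chosen by cross-validation if large prediction errors are discounted. In that theory the errors are independent, identically distributed and symmetric, so outliers add variance but no bias. Real outliers may lie on one side of the curve and may occur in clusters. Three questions then arise: how accurately the curve can be estimated, which smoother attains that accuracy, and whether it can be tuned from the data.

Without outliers these questions have exact answers. Pinsker [22] and Nussbaum [21] found the asymptotic minimax risk over Sobolev balls for normal errors. For other error laws the variance is replaced by the inverse Fisher information [7, 10], and the exact constant can be attained with data-driven smoothing [11, 14].

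With outliers, exact results are classical for finite-dimensional parameters [13, 23]. For curves, rates of convergence have been obtained under several contamination models [4, 6, 8, 17, 26], and Liu and Gao [18] showed that contamination can obstruct adaptation in density estimation. Those results hold up to constant or logarithmic factors, so they cannot distinguish between score functions. No exact minimax risk appears to be known for a regression curve when arbitrary outliers contribute to the leading term.

This paper gives that risk. The outliers may be chosen after the data have been seen. Their effect is exactly that of an increase in the error variance, and the increase is the least that the median allows, while the original variance term keeps its efficient value. The paper also shows that $\sqrt n$ is the order of the number of outliers at which exactly optimal automatic smoothing ceases to be possible.

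Several tools are borrowed. Binning with medians is from Brown, Cai and Zhou [2], and one-step estimation is from Bickel [1]. The constant $\kappa$ is a radius of information in the sense of optimal recovery [19]; Donoho [5] connected such problems with statistical estimation. The new step is a separation of the design interval into a few places where outliers matter and a remainder where only the random errors matter.

Section 2 contains the results, Section 3 describes the minimax smoother and Section 4 gives examples. Section 5 discusses limitations. All proofs are in the Appendix.

**2. Main results.** Let
$$y_i^0=m(x_i)+\varepsilon_i,\qquad x_i=i/n,\quad i=1,\ldots,n. \tag{1}$$
The observed vector $y$ differs from $y^0$ in at most $k$ coordinates and is otherwise arbitrary. As in [15], the design is circular. The following assumptions are made.

(A1) The errors are i.i.d. with a known density $\varphi$ that is symmetric, nonincreasing on $[0,\infty)$ and absolutely continuous, and $I=\int\varphi'^2/\varphi<\infty$.

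(A2) The curve belongs to $W(s,L)$, the set of functions of period one with $\|m^{(s)}\|_2\le L$ and $\sup|m|\le1$. Here $s\ge1$ is an integer and $L>0$.

(A3) $k=k_n=o(n)$.

No moments are required, and the contaminated normal laws used in [15] satisfy (A1). The risk of an estimator and the minimax risk are
$$R_n(\hat m;s,L)=\sup_{m\in W(s,L)}E\sup_y\int_0^1\{\hat m(x;y)-m(x)\}^2dx,\qquad R_n^*(s,L)=\inf_{\hat m}R_n(\hat m;s,L),$$
where the inner supremum is over all admissible replacements.

Put $\theta=1/(2s+1)$ and $p=(2\pi)^{-1}\int(1-|\omega|^s)_+^2\,d\omega=2s^2/\{\pi(s+1)(2s+1)\}$. Pinsker's formula is
$$\Phi(Q,v)=\inf_{w>0}\{Qw^{-2s}+pvw\}=\{(2s+1)Q\}^{\theta}\Big\{\frac{sv}{\pi(s+1)}\Big\}^{1-\theta}. \tag{2}$$
By Hölder's inequality,
$$\max_{Q_1+Q_2=Q}\{\Phi(Q_1,v_1)+\Phi(Q_2,v_2)\}=\Phi(Q,v_1+v_2). \tag{3}$$

The effect of the outliers is described by a problem without noise. Let $H^s$ denote the Sobolev space of order $s$. For $z\in L_1(\mathbb R)$, let
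$$\mathcal K(z;Q,\delta)=\{f\in H^s(\mathbb R):\ \|f^{(s)}\|_2^2\le Q,\ \|f-z\|_1\le\delta\},$$
and let $\operatorname{rad}\mathcal K$ be the radius of the smallest $L_2$ ball containing $\mathcal K$. A change of scale in both axes shows that
$$\sup_z\,\{\operatorname{rad}\mathcal K(z;Q,\delta)\}^2=\Phi(Q,\kappa\delta^2) \tag{4}$$
for a constant $\kappa=\kappa_s$ that depends only on $s$. This defines $\kappa$.

PROPOSITION 1. *For every $s$,*
$$\frac13\Big(1+\frac1s\Big)\Big\{\frac{(s+1)(2s+3)}3\Big\}^{1/(2s)}\le\kappa_s\le1+\frac1s .$$
*Moreover, $\kappa_1\ge3/2$.*

THEOREM 1. *Under* (A1)–(A3),
$$R_n^*(s,L)=\{1+o(1)\}\,\Phi\Big(L^2,\ \frac1{nI}+\kappa_s\frac{k^2}{n^2\varphi(0)^2}\Big). \tag{5}$$

The case $k=0$ is the known result. By (5), the outliers are asymptotically harmless if and only if $k=o(\sqrt n)$.

REMARK. For an M-estimator of a single location parameter, with an odd score $\psi$ and $k$ of order $\sqrt n$, the worst mean squared error is asymptotically
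$$\frac1n\,\frac{E\psi^2}{(E\psi')^2}+\frac{k^2}{n^2}\Big(\frac{2\sup|\psi|}{E\psi'}\Big)^2 .$$
The first coefficient has minimum $1/I$, attained by the likelihood score. The second has minimum $1/\varphi(0)^2$, attained by the sign function. Except for Laplace errors the two requirements conflict, and the classical theory chooses a compromise [23]. Both minima appear in (5), so no compromise is needed for a curve.

The estimators are built from two summaries of the data. Let $J$ be the largest odd integer not exceeding $\sqrt n$, and $N$ the largest odd integer not exceeding $n/J$. Divide the circle into $J$ equal bins with centers $t_j$, and retain $N$ observations in each. Put $b=\max\{(k/n)^{1/2},n^{-1/4}\}$, and let $\tilde V_j$ be the median of all responses whose design points lie within distance $b$ of $t_j$. Let $V_j$ be the median of the responses in bin $j$, moved to the nearest point of $[\tilde V_j-b^{1/3},\tilde V_j+b^{1/3}]$.

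Next let $\psi$ be odd and bounded, with two bounded derivatives and $\mu=E\psi'(\varepsilon_1)>0$. Define
$$U_j=V_j+\frac1{N\mu}\sum_{i\in\text{bin }j}\psi(y_i-V_j),\qquad \Sigma=\frac{E\psi^2(\varepsilon_1)}{\mu^2}. \tag{6}$$
Approximating $-\varphi'/\varphi$ in mean square makes $\Sigma$ arbitrarily close to $1/I$.

For integers $r$ and $w$ with $1\le r\le\log n$ and $\log^3n\le w\le n^{2/5}$, put $a_l=\{1-(|l|/w)^r\}_+$ and
$$\hat m_a(x)=\sum_{j=1}^JW_a(x-t_j)U_j,\qquad W_a(x)=J^{-1}\sum_la_le^{2\pi ilx}.$$
This is a kernel smoother of the $U_j$ with order $r$ and bandwidth $1/w$. Let $\hat m_{a,-j}$ be the same smoother with bin $j$ left out and the other weights rescaled to sum to one. Choose $a$ to minimize
$$CV(a)=J^{-1}\sum_{j=1}^J\{U_j-\hat m_{a,-j}(t_j)\}^2, \tag{7}$$
and let $\hat m_{CV}$ be the resulting smoother, truncated to $[-1,1]$. For $k\le\sqrt n$ it does not depend on $k$, $s$ or $L$.

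THEOREM 2. *If* (A1) *holds and $k=o(\sqrt n)$, then for every $s$ and $L$,*
$$R_n(\hat m_{CV};s,L)\le\{1+o(1)\}\,\Phi(L^2,\Sigma/n).$$
*If $\psi$ varies slowly enough with $n$ and $\Sigma\to1/I$, then $R_n(\hat m_{CV};s,L)/R_n^*(s,L)\to1$ for all $s$ and $L$.*

THEOREM 3. *Suppose that* (A1) *and* (A3) *hold and that $k\ge2\varphi(0)\sqrt{n/I}$. Let $(L_1/L_2)^\theta<(16/15)^{s\theta}-1$. Then no estimator satisfies $R_n(\hat m;s,L)/R_n^*(s,L)\to1$ for both $L=L_1$ and $L=L_2$.*

**3. The minimax smoother.** The smoother behind Theorem 1 has three parts. Its exact definition is in the Appendix.

First, the low frequencies are estimated and removed, and the circle is cut into segments that are long compared with the bandwidth. A segment is called *loud* if the smoothed summaries are large on it, and *quiet* otherwise. The number of loud segments stays bounded as $n\to\infty$.

Second, the efficient summaries $U_j$ are smoothed linearly on the quiet segments. The bandwidth is chosen from an estimate of the part of $\int(m^{(s)})^2$ that lies there.

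Third, the medians $V_j$ are used on the loud segments. The estimate there is the center of the smallest ball containing all curves that are compatible with the medians, with $k$ outliers and with the unused part of $L^2$.

The inefficiency of the median costs nothing, because the loud segments carry a vanishing share of the random error. The greater sensitivity of $U_j$ also costs nothing, because thinly spread outliers have a negligible effect on squared error. The remaining danger is a cluster of outliers that conceals a bump of the curve and makes its segment quiet. The third part accounts for this case as well.

**4. Examples.** By (5), the outliers multiply the effective error variance by $1+\kappa_s\{I/\varphi(0)^2\}k^2/n$. Table 1 gives the coefficient, and the multiple of $\sqrt n$ beyond which Theorem 3 applies. Neither depends on the scale of the errors.

TABLE 1
*Constants for four error distributions*

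| Errors | $I/\varphi(0)^2$ | $2\varphi(0)/\sqrt I$ |
|---|---|---|
| Normal | $2\pi$ | 0.80 |
| Logistic | $16/3$ | 0.87 |
| Cauchy | $\pi^2/2$ | 0.90 |
| Laplace | $4$ | 1.00 |

For twice differentiable curves, Proposition 1 gives $0.81\le\kappa_2\le1.5$. With normal errors, $\sqrt n$ outliers therefore multiply the minimax risk by a factor between 4.2 and 6.6 in the limit.

**5. Conclusion.** A vanishing proportion of arbitrary outliers changes Pinsker's theorem only through the noise level, and robustness need not be paid for with efficiency. Cross-validation is exactly minimax whenever the outliers do not affect the minimax risk. No automatic method is exactly minimax once their number passes a fixed multiple of $\sqrt n$.

Some questions remain. The constant $\kappa_s$ is characterized and bounded, but not found in closed form. Exact adaptation is undecided when $k/\sqrt n$ tends to a positive limit below the threshold of Theorem 3. The smoother of Theorem 1 uses $\varphi$, $s$, $L$ and $k$, and no fast algorithm is claimed for its third part.

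## APPENDIX: PROOFS

Norms without a subscript are $L_2$ norms. The constant $C$ may depend on $\varphi$, $\psi$, $s$ and $L$. Two published inequalities are used.

*Whittle's inequality* ([25], Theorem 2). Let $q\ge2$, and let the $Z_j$ be independent, with mean zero and uniformly bounded moments of order $2q$. The $q$th absolute moment of a linear form, or of a centered quadratic form, in the $Z_j$ is at most a constant times the $q/2$ power of the sum of the squared coefficients.

*The Hanson–Wright inequality* [24]. If the $Z_j$ are also uniformly sub-Gaussian, a quadratic form with matrix $B$ differs from its mean by at most $C(\|B\|_{HS}\sqrt t+\|B\|_{op}t)$, with probability at least $1-2e^{-t}$.

PROOF OF PROPOSITION 1. The upper bound adapts Nash's Fourier argument [20]. Put $a(\omega)=(1-|\omega/w|^{2s})_+$, and let $c$ have Fourier transform $a\hat z$. For $f\in\mathcal K(z;Q,\delta)$, convexity gives
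$$|a\hat z-\hat f|^2\le a|\hat z-\hat f|^2+(1-a)|\hat f|^2\le a\delta^2+|\omega/w|^{2s}|\hat f|^2 .$$
Hence $\|c-f\|^2\le p(1+1/s)\delta^2w+Qw^{-2s}$. Minimizing over $w$ gives $\kappa\le1+1/s$.

For the lower bounds take $z=0$. Since $g$ and $-g$ are both admissible,
$$\|g\|^2\le\Phi(\|g^{(s)}\|^2,\kappa\|g\|_1^2). \tag{A.1}$$
The function with $\hat g(\omega)=(1-|\omega|)_+$ has $\|g\|_1=1$, $\|g\|^2=1/(3\pi)$ and $\|g^{(s)}\|^2=1/\{\pi(2s+1)(s+1)(2s+3)\}$. Substitution gives the stated bound. For $s=1$, the function $(1+\cos u)1\{|u|\le\pi\}$, which is extremal for Nash's inequality [3], gives $3/2$. $\square$

Let $k_j$ be the number of replaced responses in bin $j$, and $\operatorname{osc}_j$ the oscillation of $m$ there. Since $\|m'\|\le L$, we have $J^{-1}\sum_j\operatorname{osc}_j^2\le L^2/J^2$. Put $\xi_j^U=(N\mu)^{-1}\sum_{i\in\text{bin }j}\psi(\varepsilon_i)$.

LEMMA 1. *There are i.i.d. symmetric variables $\xi_j^V$, bounded by $C(\log n/N)^{1/2}$, with the following property. Outside an event of probability $O(n^{-2})$, for all $m\in W(s,L)$, all replacements, all $j$ and all $x$ in bin $j$,*
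$$|V_j-m(x)-\xi_j^V|\le\{1+o(1)\}\frac{k_j}{N\varphi(0)}+\operatorname{osc}_j+\frac{C\log^2n}N, \tag{A.2}$$
$$|U_j-m(x)-\xi_j^U|\le C\Big(\frac{k_j}N+\operatorname{osc}_j+\frac{\log^2n}N\Big). \tag{A.3}$$

PROOF. Put $t=C(\log n/N)^{1/2}$. Let $\xi_j^V$ be the median of the errors in bin $j$ if this is at most $t$ in absolute value, and zero otherwise. By Hoeffding's inequality, outside an event of probability $O(n^{-2})$:

- no median is truncated;
- the average of $\psi'(\varepsilon_i)$ in each bin is within $t$ of $\mu$;
- in each window defining $\tilde V_j$, the empirical quantiles of the errors of orders $1/2\pm b$ are $O(b)$.

At most a fraction $b$ of such a window is replaced, and $m$ oscillates there by $O(b^{1/2})$. Thus $|\tilde V_j-m(x)|\le Cb^{1/2}$. For large $n$, the point $m(x)+\xi_j^V$ therefore lies in the interval to which $V_j$ is moved.

If $k_j>b^{1/4}N$, the left side of (A.2) is at most $2b^{1/3}\le k_j/\{N\varphi(0)\}$, and (A.2) holds.

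Suppose that $k_j\le b^{1/4}N$. The observed median lies between the order statistics of the uncontaminated responses that are $k_j$ ranks below and above the middle. These are within $\operatorname{osc}_j$ of $m(x)$ plus the corresponding order statistics of the errors. On the probability scale, the distance between two order statistics $q$ ranks apart is distributed as the $q$th of $N$ uniform order statistics. By Bernstein's inequality, all these distances are at most
$$\{q+C(q\log n)^{1/2}+C\log n\}/N\le\{(1+1/\log n)q+C\log^2n\}/N,$$
outside a further event of probability $O(n^{-2})$. The relevant order statistics lie in a shrinking neighborhood of zero, where the density is $\{1+o(1)\}\varphi(0)$. This proves (A.2) for the observed median, and moving it into the interval cannot increase the error.

Finally, let $\Delta$ be the left side of (A.2). Since $\psi$ is bounded and Lipschitz,
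$$U_j-m(x)=\xi_j^V+\frac1{N\mu}\sum_{i\in\text{bin }j}\psi(\varepsilon_i-\xi_j^V)+O(\Delta+\operatorname{osc}_j+k_j/N).$$
By Taylor's theorem the first two terms add to $\xi_j^U+O(t^2)$. This gives (A.3). $\square$

Regard the summaries and the $\xi_j$ as step functions on the circle. On the event of Lemma 1,
$$V=m+\xi^V+e^V+r^V,\qquad U=m+\xi^U+e^U+r^U, \tag{A.4}$$
where
$$\|e^V\|_1\le\{1+o(1)\}\frac k{n\varphi(0)},\qquad\|e^U\|_1\le\frac{Ck}n,\qquad\|r^U\|+\|r^V\|\le\frac{C\log^2n}{\sqrt n}.$$
Rounding the summaries to multiples of $1/n$ preserves (A.4) and makes the estimator constructed next measurable.

PROOF OF THEOREM 1. Put $\nu^2=1/n+k^2/n^2$ and $h=\nu^{2\theta}$, so that $n^{-\theta}\le h\to0$. It is enough to consider subsequences along which
$$\frac1{nI\nu^2}\to\sigma^2,\qquad\frac k{n\varphi(0)\nu}\to\delta .$$
The limits are finite and not both zero. The claim becomes
$$h^{-2s}R_n^*\to\Phi(L^2,\sigma^2+\kappa\delta^2). \tag{A.5}$$

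*Upper bound.* Fix $\psi$ and $0<\gamma<1$, and put $\sigma_\psi^2=I\Sigma\sigma^2$. By (2), there is a finite set $\mathcal W$ such that, for all $0\le Q\le L^2$,
$$\min_{w\in\mathcal W}\{(Q+\gamma)w^{-2s}+p\sigma_\psi^2w\}\le\Phi(Q+\gamma,\sigma_\psi^2)+\gamma. \tag{A.6}$$
Four further constants will be chosen in this order: a small $\eta$, a large integer $D$, a small $\alpha$ and a small $\beta$. None depends on $n$. The constant $C'$ may depend on $\mathcal W$, $\eta$ and $D$.

*Step 1: rescaling and filtering.* Replace every function $G$ in (A.4) by $h^{1/2-s}G(h\,\cdot)$, a function on a circle of length $\Lambda=1/h$. Keep the names, except that $m$ becomes $f$. Squared $L_2$ norms are multiplied by $h^{-2s}$, and $L_1$ norms by $1/\nu$. Thus
$$\|f^{(s)}\|\le L,\qquad\|e^V\|_1\le\delta+o(1),\qquad\|e^U\|_1\le C,\qquad\|r^U\|+\|r^V\|=o(1).$$
Also $\xi^U=\tau\sum_jZ_j\phi_j$. Here the $\phi_j$ are the normalized indicators of the bins, and the $Z_j$ are i.i.d. with mean zero, variance one and bounded moments of every order. Moreover
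$$\tau^2=\frac{\Sigma h^{-2s}}{NJ}\le Cn^{-\theta},\qquad\tau^2\Lambda\to\sigma_\psi^2 .$$
The function $\xi^V$ has the same form, with centered coefficients bounded by $C(\log n)^{1/2}$.

Let $\Pi$ be the Fourier multiplier $G_0(\omega/\eta)$. Here $G_0$ is a fixed smooth even function with values in $[0,1]$, equal to one on $[-1,1]$ and to zero outside $[-2,2]$. Then
$$\|\Pi e\|_1\le C\|e\|_1,\qquad\|\Pi e\|_{H^s}^2\le C(\eta+\Lambda^{-1})\|e\|_1^2 .$$
Let $\chi$ be a smooth probability density supported in $[-\eta^s,\eta^s]$, and write $\bar G=\chi*(G-\Pi G)$. Since $f-\Pi f$ contains no frequency below $\eta$,
$$\|f-\Pi f-\bar f\|\le\eta L,\qquad\|\bar f^{(s)}\|\le L,\qquad\|\bar f\|_{H^s}\le C\eta^{-s}. \tag{A.7}$$
Furthermore, $\|\bar r^U\|_{H^s}=o(1)$ and
$$\bar V=\bar f+\bar\xi^V+\chi*e^V+r^*,\qquad\|r^*\|_{H^s}\le C\eta^{1/2}+o(1), \tag{A.8}$$
where $r^*=\bar r^V-\chi*\Pi e^V$.

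*Step 2: the estimator.* Divide the circle into equal segments $S_l$ of length $\ell\in[D^2,2D^2]$. Let $\zeta_l$ be smooth, with values in $[0,1]$, supported in the interior of $S_l$, and equal to one except within $\ell/D$ of its ends. Its derivatives of orders $1,\ldots,s$ can be taken to be at most $C/D$. Cutting the circle at the end of a segment identifies it with an interval of $\mathbb R$. Put
$$f_l=\zeta_l\bar f,\qquad u_l=\zeta_l\bar U,\qquad v_l=\zeta_l\bar V,\qquad\xi_l=\zeta_l\bar\xi^U .$$
By (A.7) and Leibniz's rule, for large $D$,
$$\sum_l\|f_l^{(s)}\|^2\le L^2+\gamma. \tag{A.9}$$

Call $l$ *loud* if $\|u_l\|_{H^s}+\|v_l\|_{H^s}>\beta$, and *quiet* otherwise. Let $c_n=\sum_lE\|\xi_l^{(s)}\|^2$, a known number. Let $\hat Q$ be the point of $[0,L^2]$ nearest to
$$\sum_{l\text{ quiet}}\|u_l^{(s)}\|^2-c_n .$$
Let $\hat w$ attain the minimum in (A.6) at $Q=\hat Q$. Write $A_w$ for the multiplier $(1-|\omega/w|^s)_+$ on $\mathbb R$. On a quiet segment, the estimate of $f_l$ is the restriction of $A_{\hat w}u_l$ to $S_l$.

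Put $z=\sum_{l\text{ loud}}v_l$. Let $\mathcal K_0$ consist of those members of
$$\mathcal K(z;\ L^2-\hat Q+3\gamma,\ \delta+\gamma)$$
that are sums of functions in $H^s(\mathbb R)$, each supported in one segment. Let $\hat g$ be the center of the smallest ball containing $\mathcal K_0$, or zero if $\mathcal K_0$ is empty. This center is unique. Changing the sign of a function on a quiet segment is an isometry that preserves $\mathcal K_0$, so $\hat g$ vanishes on every quiet segment. On the loud segments, the estimate is $\hat g$.

Call the combined estimate $\tilde f$. Repeat the construction for the $D$ rotations of the partition through multiples of $\ell/D$. The estimate of $f$ is $\Pi U$ plus the average of the $D$ functions $\tilde f$. It is transformed back to the original scale and truncated to $[-1,1]$.

*Step 3: the random errors.* Outside an event of probability $O(n^{-2})$, the following hold for all rotations and all $w\in\mathcal W$:
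$$\max_l\big(\|\xi_l\|_{H^s}+\|\zeta_l\bar\xi^V\|_{H^s}\big)=o(1), \tag{A.10}$$
$$\sum_l\|\xi_l^{(s)}\|^2=c_n+o(1),\qquad\sum_l\|A_w\xi_l\|^2\le p\sigma_\psi^2w+o(1),\qquad\|\Pi\xi^U\|^2\le C\eta+o(1), \tag{A.11}$$
$$\sum_l\langle f_l^{(s)},\xi_l^{(s)}\rangle=o(1),\qquad\sum_l\langle A_wf_l-f_l,A_w\xi_l\rangle=o(1). \tag{A.12}$$

To see this, note that $E\|B\xi^U\|^2\le\tau^2\|B\|_{HS}^2$ for every linear operator $B$. The map $G\mapsto\bar G$ is an $L_2$ contraction, and
$$\sum_l\|A_w\zeta_l\|_{HS}^2=pw\sum_l\|\zeta_l\|^2\le pw\Lambda,\qquad\|\Pi\|_{HS}^2\le C(\eta\Lambda+1).$$
These bound the means in (A.11). In the same way, $c_n\le C'$.

The operators in (A.11) have norm at most $C'$ and squared Hilbert–Schmidt norm at most $C'\Lambda$. Those in (A.10) have Hilbert–Schmidt norm at most $C'$. The sums in (A.12) are inner products of $\xi^U$ with fixed functions of norm at most $C'$. By Whittle's inequality, the quantities in (A.10) and (A.12), and the centered quantities in (A.11), have $q$th moments $O\{(\tau\log n)^q\}$. Since $\tau^2\le Cn^{-\theta}$ and there are at most $n$ segments, Markov's inequality with a large $q$ proves the assertions.

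The rest of the argument is deterministic, on this event and that of Lemma 1.

*Step 4: segments with few outliers.* Let $M_l$ be the $L_1$ norm of $e^U-\Pi e^U$ on the set of points within distance one of $S_l$. Then $\sum_lM_l\le C$ and $\|\zeta_l\bar e^U\|_{H^s}\le C'M_l$. Call $l$ *heavy* if $M_l>\alpha$. Let $\mathcal B$ be the set of indices that are loud or heavy, and $\mathcal G$ its complement.

There are at most $C/\alpha$ heavy indices. The functions $\bar U-\bar\xi^U$ and $\bar V-\bar\xi^V$ have $H^s$ norm at most $C'$, so (A.10) shows that there are at most $C'/\beta^2$ loud indices. Thus $|\mathcal B|$ is bounded as $n\to\infty$. By (A.10), the relations in (A.11) and (A.12) remain true with the sums restricted to $\mathcal G$. In addition,
$$\sum_{l\in\mathcal G}\|u_l-f_l-\xi_l\|_{H^s}^2\le C'\alpha+o(1),\qquad\sum_{l\text{ quiet and heavy}}\big(\|u_l\|_{H^s}^2+\|v_l\|_{H^s}^2\big)\le\frac{C\beta^2}\alpha . \tag{A.13}$$
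Both bounds can be made as small as desired, by choosing first $\alpha$ and then $\beta$.

Put $Q_{\mathcal G}=\sum_{l\in\mathcal G}\|f_l^{(s)}\|^2$. Expand the squares in the definition of $\hat Q$ and use (A.9) and (A.11)–(A.13). For large $n$ this gives
$$|\hat Q-Q_{\mathcal G}|\le\gamma. \tag{A.14}$$
Since $\|A_wf_l-f_l\|\le w^{-s}\|f_l^{(s)}\|$, the same relations and (A.6) give
$$\sum_{l\in\mathcal G}\|A_{\hat w}u_l-f_l\|^2\le Q_{\mathcal G}\hat w^{-2s}+p\sigma_\psi^2\hat w+\gamma\le\Phi(\hat Q+\gamma,\sigma_\psi^2)+2\gamma. \tag{A.15}$$

*Step 5: the other segments.* Put
$$f_{\mathcal B}=\sum_{l\in\mathcal B}f_l,\qquad g=z-\sum_{l\in\mathcal B}\zeta_l\,(\chi*e^V).$$
The $\zeta_l$ have disjoint supports, so $\|g-z\|_1\le\|e^V\|_1\le\delta+\gamma$ for large $n$. By (A.8),
$$g-f_{\mathcal B}=\sum_{l\in\mathcal B}\zeta_l(\bar\xi^V+r^*)-\sum_{l\text{ quiet and heavy}}v_l .$$
By (A.8), (A.10) and (A.13), its $H^s$ norm is at most $C\eta^{1/2}+C\beta\alpha^{-1/2}+o(1)$. For small $\eta$ and $\beta$, it follows that $\|g-f_{\mathcal B}\|\le\gamma$. Using (A.9) and (A.14), it also follows that
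$$\|g^{(s)}\|^2\le\|f_{\mathcal B}^{(s)}\|^2+\gamma\le L^2-\hat Q+3\gamma .$$
Hence $g\in\mathcal K_0$, and (4) bounds $\|\hat g-g\|$.

On the segments in $\mathcal B$, the function $\tilde f$ differs from $\hat g$ only where $l$ is quiet and heavy. By (A.13), the difference has norm at most $\gamma$. The error of $\tilde f$ on these segments therefore has norm at most
$$\Phi\{L^2-\hat Q+3\gamma,\ \kappa(\delta+\gamma)^2\}^{1/2}+2\gamma .$$
Adding its square to (A.15) and using (3) gives
$$\Big\|\tilde f-\sum_lf_l\Big\|^2\le\Phi\{L^2+4\gamma,\ \sigma_\psi^2+\kappa(\delta+\gamma)^2\}+C\gamma. \tag{A.16}$$

*Step 6: completion.* Each point satisfies $\sum_l\zeta_l=1$ for all but at most three rotations. The average of $\|\bar f-\sum_lf_l\|^2$ over the rotations is thus at most $3\|\bar f\|^2/D$. Also $\|\Pi U-\Pi f\|^2\le C\eta+o(1)$. Together with (A.7), this shows that for small $\eta$ and large $D$ the final estimate satisfies the bound (A.16) for $f$, with a larger $C$.

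On the exceptional event the loss in the original scale is at most 4, which contributes $O(n^{-2})=o(h^{2s})$ to the risk. Letting $\gamma\to0$ and $\Sigma\to1/I$ proves the upper bound in (A.5).

*Lower bound.* For a compactly supported function $g$ on $\mathbb R$, write $g_h(x)=h^{s-1/2}g(x/h)$. For small $h$ this can be regarded as a function on the circle.

*Step 1: a coupling.* Suppose that $\delta>0$. Let $g$ and $z$ be continuous and compactly supported, with $\|g-z\|_1<\delta$. By (A1), the total variation distance between $\varphi$ and its shift by $a$ is $P(|\varepsilon_1|\le|a|/2)\le\varphi(0)|a|$.

For any $m_0$, couple the samples (1) with curves $m_0+g_h$ and $m_0+z_h$ maximally, and independently across coordinates. The expected number of coordinates in which they differ is at most
$$\varphi(0)\sum_i|g_h(x_i)-z_h(x_i)|=\varphi(0)n\nu\{\|g-z\|_1+o(1)\}=k\{\|g-z\|_1/\delta+o(1)\}.$$
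Since $k\to\infty$, Chebyshev's inequality shows that they differ in at most $k$ coordinates with probability $1-o(1)$, uniformly in $m_0$.

*Step 2: a prior for the concealed part.* Fix $0<Q<L^2$ and $0<\gamma<1$. If a subset of a Hilbert space has radius greater than $\rho$, then so does a finite subset, because closed balls are weakly compact. The center of the smallest ball containing a finite set is a convex combination of points of the set on its boundary. The weights define a distribution whose variance is the squared radius.

Apply these facts to (4), with slightly smaller values of $L^2-Q$ and $\delta$, and then approximate by compactly supported functions. This gives a continuous, compactly supported $z$ and a random function $g$ with finitely many values, all compactly supported, such that
$$\|g^{(s)}\|^2<L^2-Q,\qquad\|g-z\|_1<\delta,\qquad E\|g-Eg\|^2\ge\Phi(L^2-Q,\kappa\delta^2)-\gamma .$$
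If $\delta=0$, take $g=z=0$.

*Step 3: a prior for the remainder.* This is Pinsker's prior. If $\sigma=0$, take $m_0=0$. Otherwise $h\asymp n^{-\theta}$, and $w$ is defined by
$$w^{2s+1}=\pi nIQ(s+1)(2s+1)/s .$$
Let $\phi_l$ run through the real trigonometric basis functions with angular frequency $\omega_l\in[\gamma w,w)$, and put
$$m_0=\sum_l\lambda_lZ_l\phi_l,\qquad\lambda_l^2=\frac{(w/\omega_l)^s-1}{nI}.$$
Here the $Z_l$ are i.i.d., bounded and independent of $g$. They have mean zero, variance one and a smooth density with Fisher information at most $1+\gamma$.

A Riemann sum gives $E\|m_0^{(s)}\|^2\le Q+o(1)$, while $\max_l\omega_l^{2s}\lambda_l^2\to0$. Hence $\|m_0^{(s)}\|^2\le Q+o_p(1)$ and $\langle m_0^{(s)},g_h^{(s)}\rangle=o_p(1)$. Also $\sup|m_0|=O(w/\sqrt n)\to0$ and $\|m_0\|=O(h^s)$. Thus $m=m_0+g_h$ belongs to $W(s,L)$ with probability $1-o(1)$, and always lies in a ball of radius $O(h^s)$.

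In model (1), the Fisher information for the coefficient of $\phi_l$ is $nI$. The van Trees inequality [9] bounds the Bayes risk for this coefficient below by the reciprocal of the sum of the sample and prior informations, namely $\{nI+(1+\gamma)\lambda_l^{-2}\}^{-1}$. The Bayes risk for $m_0$ is therefore at least
$$\frac1{(1+\gamma)nI}\sum_l\{1-(\omega_l/w)^s\}=h^{2s}\Phi(Q,\sigma^2)\{1-O(\gamma)+o(1)\}. \tag{A.17}$$

*Step 4: completion.* Draw $m$ from this prior, and let $y'$ be the coupled sample with curve $m_0+z_h$. An estimator may be projected onto the ball of radius $O(h^s)$ without increasing its loss under the prior. Events of probability $o(1)$ then contribute only $o(h^{2s})$. By Step 1,
$$R_n(\hat m;s,L)\ge E\|\hat m(y')-m\|^2-o(h^{2s}).$$
The pair $(y',m_0)$ is independent of $g$, so the expectation equals
$$h^{2s}E\|g-Eg\|^2+E\|\hat m(y')-Eg_h-m_0\|^2 .$$
Since $z_h$ is known, (A.17) applies to the second term. Let $\gamma\to0$ and maximize over $Q$. By (3), this proves the lower bound in (A.5). $\square$

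PROOF OF THEOREM 2. The argument follows the usual analysis of cross-validation for linear smoothers [14, 16], with the outliers as an additional term. Sums over $l$ run over $|l|<J/2$.

Put $\hat U_l=J^{-1}\sum_jU_je^{-2\pi ilt_j}$, and define $X_l$ in the same way from the $\xi_j^U$. Let $m_l$ be the Fourier coefficients of $m$. Since $\|m'\|\le L$, aliasing and the omitted frequencies contribute $O(J^{-2})$ to squared norms. By (A.3) at the points $t_j$,
$$\hat U_l=m_l+X_l+d_l,\qquad d_l=e_l+r_l,\qquad|e_l|\le Ck/n,\qquad\sum_l|r_l|^2\le C\log^4n/n .$$
Put $v=E|X_l|^2=\Sigma/(NJ)$, $R_0=\Phi(L^2,\Sigma/n)$ and
$$R(a)=\sum_l(1-a_l)^2|m_l|^2+v\sum_la_l^2 .$$
Both $\sum a_l$ and $\sum a_l^2$ are of exact order $w$, so $vw\le CR(a)$. By (2), some candidate with $r=s$ and $w=w_0\asymp n^\theta$ has $R(a)\le\{1+o(1)\}R_0$.

Write $\approx$ for equality up to $o\{R(a)+R_0\}$, uniformly in $a$. The $\xi_j^U$ are sub-Gaussian with variance parameter $C/N$, there are at most $n$ candidates, and $w\ge\log^3n$. By the Hanson–Wright and Hoeffding inequalities, outside an event of probability $O(n^{-2})$, for $q=1,2$,
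$$\sum_la_l^q|X_l|^2\approx v\sum_la_l^q,\qquad\sum_l(1-a_l)^q\,\overline{m_l}X_l\approx0,\qquad\sum_l|X_l|^2=Jv\{1+o(1)\}.$$

Since $k/n=o(v^{1/2})$, we have $\sum a_l|d_l|^2\approx0$ and $\sum|d_l|^2=o(Jv)$. The Cauchy–Schwarz inequality gives $\sum(1-a_l)^2|m_lr_l|\approx0$. Splitting the sum at $|l|=w_0$ gives
$$\sum_l(1-a_l)^2|m_le_l|\le o(v^{1/2})\big[\{w_0R(a)\}^{1/2}+w_0^{1/2-s}\big]\approx0 .$$
Put $T=\sum|X_l+d_l|^2=Jv\{1+o(1)\}$ and $\bar a=J^{-1}\sum a_l$. Expanding the squares now shows that
$$\|\hat m_a-m\|^2\approx R(a),\qquad\sum_l(1-a_l)^2|\hat U_l|^2\approx T+R(a)-2Jv\bar a .$$

The smoother gives weight $\bar a$ to the bin that is left out. By Parseval's identity,
$$CV(a)=(1-\bar a)^{-2}\sum_l(1-a_l)^2|\hat U_l|^2 .$$
Here $\bar a\to0$ uniformly and $Jv\bar a\le CR(a)$, so $CV(a)\approx T+R(a)$. Since $T$ does not depend on $a$, the selected smoother has $R(a)\le\{1+o(1)\}R_0$, and its loss satisfies the same bound. The exceptional event contributes $O(n^{-2})$.

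The last assertion follows from Theorem 1 by a diagonal argument over $\psi$, integer $s$ and rational $L$, together with monotonicity in $L$. $\square$

PROOF OF THEOREM 3. Use the notation and subsequences of the proof of Theorem 1. The hypothesis gives $\sigma^2\le\delta^2/4$. By Proposition 1,
$$\sigma^2+\kappa\delta^2\le\tfrac54(1+1/s)\delta^2 .$$
Rescale and truncate the function used for the general lower bound in Proposition 1. The factor in braces there exceeds one, so this gives a compactly supported $g$ with
$$\|g^{(s)}\|<L_2,\qquad\|g\|_1<2\delta,\qquad\|g\|^2\ge\Phi\{L_2^2,\tfrac43(1+1/s)\delta^2\}.$$

By the coupling in the lower bound for Theorem 1, a sample $y'$ with curve $g_h/2$ can be produced with at most $k$ replacements, with probability $1-o(1)$. This holds both when $m=0\in W(s,L_1)$ and when $m=g_h\in W(s,L_2)$. Project the estimator onto the line segment joining these two curves, which bounds its loss by $\|g_h\|^2$. The triangle inequality gives
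$$R_n(\hat m;s,L_1)^{1/2}+R_n(\hat m;s,L_2)^{1/2}\ge\{1-o(1)\}h^s\|g\|\ge\{1-o(1)\}(16/15)^{s\theta}R_n^*(s,L_2)^{1/2}.$$
If $\hat m$ were asymptotically minimax for both balls, Theorem 1 would make the left side $\{1+(L_1/L_2)^\theta+o(1)\}R_n^*(s,L_2)^{1/2}$. This contradicts the choice of $L_1/L_2$. $\square$
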